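\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\qbar}{{\overline{\Q}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\disc}{disc}

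\begin{document}

\title[Galois actions on arbitrary quaternion orders]{The endomorphism
fields of abelian surfaces with multiplication by an arbitrary
quaternion order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which groups occur as the Galois group of the field of
definition of the endomorphisms of a polarized abelian surface with
quaternionic multiplication. The order and the degree of the
polarization are arbitrary, and our conditions are both necessary and
sufficient. For absolutely simple Jacobians over $\Q$ we find all the
quaternion algebras for which this group can be dihedral of order $6$
or $8$.
\end{abstract}

\maketitle

\section{Quaternionic multiplication by an arbitrary order}

Let $B$ be a quaternion algebra over $\Q$ which splits over $\R$; the
algebra $\M_2(\Q)$ is allowed. We write $\tr$, $\nr$ and
$b\mapsto\bar b$ for its reduced trace, reduced norm and conjugation.
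Let $\cO\subset B$ be any order and let $D$ be its reduced
discriminant. The order is {\em hereditary} when $D$ is square-free. We
put $\cO_\ell=\cO\otimes\Z_\ell$, $\hat\cO=\cO\otimes\hat\Z$ and
$$
\cO_0^\sharp=\{\mu\in B:\ \tr(\mu)=0,\ \tr(\mu\cO)\subseteq\Z\}.
$$
The symbols $C_k$ and $D_k$ stand for the cyclic group of order $k$ and
the dihedral group of order $2k$. For a number field $K$ we write
$G_K=\Gal(\qbar/K)$, and $\chi:G_K\ra\hat\Z^*$ is the cyclotomic
character.

\begin{definition}
An abelian surface $A/K$ has quaternionic multiplication (QM) by $\cO$
if it is equipped with an isomorphism $\iota:\cO\ra\End_\qbar(A)$. A
polarization of $A/K$ is an ample class $\la\in\NS(A_\qbar)$ fixed by
$G_K$. Its degree is $\delta=(\la\cdot\la)/2$.
\end{definition}

The rule ${}^\sigma\iota(b)=\iota(\rho(\sigma)b)$ defines a
representation $\rho:G_K\ra\Aut(\cO)$. Its image $G$ is the Galois
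group of the smallest extension $L/K$ over which the endomorphisms of
$A$ are defined. Dieulefait and Rotger proved the following.

\begin{theorem}\label{DR}{\rm \cite[Theorem 3.4]{DR1}}
Let $A/K$ have QM by a hereditary order $\cO$ and a polarization of
degree $\delta$. Then $G$ is $C_k$ or $D_k$ with $k\in\{1,2,3,4,6\}$.

{\bfseries A.} If $G$ has an element of order $4$, then $\delta D$ is a
square. If it has one of order $3$, then $3\delta D$ is a square.

{\bfseries B.} If $G$ is not cyclic, there are anticommuting
$\alpha,\beta\in\cO$ such that $\alpha^2=-\delta D$ and $\beta^2$ is a
positive divisor of $D$.

{\bfseries C.} If $G$ is not cyclic, then $\End_K(A)=\Z$. If $G\neq1$
is cyclic, then $\End_K(A)\otimes\Q\simeq\Q(\sqrt{-\delta D})$, or else
$G=C_2$ and this algebra is $\Q[\beta]$ with $\beta$ as in
{\bfseries B}.
\end{theorem}

For an absolutely simple Jacobian this leaves only the groups $1$,
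$C_2$ and $D_2$ \cite[Theorem 1.3]{DR1}; examples are given in
\cite{DR2}. Later, Fit\'e, Kedlaya, Rotger and Sutherland \cite{FKRS}
realized all ten groups by Jacobians, without prescribing the order.
Laga, Schembri, Shnidman and Voight \cite{LSSV} described the dihedral
actions on maximal orders. Goodman \cite[\S3]{Go} showed by an example
that the conclusion for Jacobians fails for non-hereditary orders.

We remove the hypothesis on $\cO$ and prove a converse.

\begin{definition}
A polarized order of degree $\delta>0$ is a pair $(\cO,\mu)$ with
$\mu\in\cO_0^\sharp$ and $D\nr(\mu)=\delta$. We denote by
$\Aut(\cO,\mu)$ the group of all $g\in\Aut(\cO)$ such that
$g(\mu)=\eps(g)\mu$ for a sign $\eps(g)=\pm1$.
\end{definition}

\begin{theorem}\label{main}
Let $\cO$ be any order in $B$ and let $\delta\geq1$.

{\bfseries A.} If $A/K$ has QM by $\cO$ and a polarization of degree
$\delta$, then there is a polarized order $(\cO,\mu)$ of degree
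$\delta$ such that $G\subseteq\Aut(\cO,\mu)$ and
\begin{equation}\label{law}
\eps(\rho(\sigma))\,\chi(\sigma)\in\nr(\hat\cO^*)\qquad
\text{for all }\sigma\in G_K.
\end{equation}

{\bfseries B.} Conversely, let $(\cO,\mu)$ have degree $\delta$, let
$F/K_0$ be an extension of number fields, and let
$\rho_0:G_{K_0}\ra\Aut(\cO,\mu)$ be a continuous homomorphism
satisfying \eqref{law}. Then there are a finite extension $K/K_0$,
linearly disjoint from $F$, and a surface $A/K$ with QM by $\cO$ and a
polarization of degree $\delta$, such that $\rho=\rho_0|_{G_K}$.

{\bfseries C.} As $K$ and $A$ vary, the groups $G\subseteq\Aut(\cO)$
that occur in degree $\delta$ are exactly the subgroups of the groups
$\Aut(\cO,\mu)$ with $(\cO,\mu)$ of degree $\delta$.
\end{theorem}

Thus \eqref{law} is the only restriction on the field $L$ that survives
linearly disjoint base change. The next theorem makes the answer
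explicit. Dividing $\mu$ by an integer does not change
$\Aut(\cO,\mu)$, so it is enough to treat $\mu$ primitive in
$\cO_0^\sharp$.

\begin{theorem}\label{list}
{\bfseries A.} Theorem \ref{DR} holds for every order.

{\bfseries B.} Let $\mu$ be primitive. Then $\Aut(\cO,\mu)$ is $1$,
$C_2$ or $D_2$, except for the following polarized orders. Each row
gives exactly one of them, up to isomorphism and the sign of $\mu$, for
every pair of positive integers $(\delta,n)$ satisfying the condition.
$$
\begin{array}{c|c|c|c}
\Aut(\cO,\mu)&D&B&\text{condition}\\ \hline
D_6&3\delta n^2&(-3,\delta n)_\Q&\text{none}\\
D_3&\delta n^2/3&(-3,\delta n)_\Q&3\mid\delta,\ n\equiv\delta/3\bmod 3\\
D_4&4\delta n^2&(-1,\delta n)_\Q&\text{none}\\
D_4&\delta n^2&(-1,\delta n)_\Q&2\mid\delta,\ n\equiv\delta/2\bmod 2
\end{array}
$$

{\bfseries C.} Let $A/K$ have QM by $\cO$ and a polarization of degree
$\delta$, and suppose that $G$ has an element of order greater than
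$2$. Then at most one prime $p\nmid6\delta\disc(K)$ divides $D$, and
none does if $G$ is cyclic.
\end{theorem}

For $\delta=1$ the exceptional orders have a simple form. Let $R$ be
$\Z[i]$ or $\Z[\omega]$, where $\omega^2+\omega+1=0$, and put
$$
\cO(R,n)=(\Z+nR)\oplus Rj,\qquad j^2=n,\qquad jr=\bar rj\quad(r\in R).
$$

\begin{theorem}\label{jac}
Let $C/K$ be a curve of genus $2$ whose Jacobian has QM by an arbitrary
order $\cO$.

{\bfseries I.} [Any number field] The group $G$ is $1$, $C_2$ or $D_2$
unless $\cO\simeq\cO(R,n)$ for some $R$ and $n$. For every $n\geq1$,
each subgroup of $D_4$ occurs for $\cO(\Z[i],n)$, and each subgroup of
$D_6$ occurs for $\cO(\Z[\omega],n)$, with suitable $K$ and $C$.

{\bfseries II.} [Rational case] Let $K=\Q$ and let $B$ be a division
algebra. If $G$ is neither $C_2$ nor $D_2$, then $(G,\disc B)$ is one
of
$$
(D_3,6),\quad(D_4,6),\quad(D_4,22),\quad(D_6,6),\quad(D_6,33),
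$$
or it is $(D_6,3p)$ for a prime $p\equiv11\pmod{12}$ with $p\geq23$.
Each of the five displayed pairs occurs for infinitely many
$\qbar$-isomorphism classes of curves over $\Q$. Each of the other pairs
occurs for at most finitely many.
\end{theorem}

Part {\bfseries II} is therefore complete for $D_3$ and $D_4$. We have
not been able to decide whether $(D_6,3p)$ occurs for some $p\geq23$.
Part {\bfseries I} also corrects the split case of
\cite[Theorem 1.3]{DR1}. The only hereditary order among the $\cO(R,n)$
is $\cO(\Z[\omega],1)$, of level $3$ in $\M_2(\Q)$. So the groups $C_4$
and $D_4$ listed there never occur, while $C_3$, $C_6$, $D_3$ and $D_6$
do occur in level $3$.

In section 2 we recover $\cO$ from the N\'eron-Severi lattice. Section 3
computes the groups $\Aut(\cO,\mu)$, and section 4 proves theorem
\ref{main} by means of the Tate modules. The restrictions over $\Q$ are
obtained in section 5 and the examples in section 6. We use \cite{Vo}
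as a general reference on quaternion algebras.

\section{The endomorphism ring and the N\'eron-Severi group}

For hereditary orders, Rotger \cite{Ro} identified the N\'eron-Severi
group with $\cO_0^\sharp$, using that the period lattice is a principal
ideal. This fails for general orders, so we go in the opposite direction
and construct $\cO$ from the N\'eron-Severi group. For principally
polarized surfaces a related description is due to Runge \cite{Ru}.

Let $(N,Q)$ be an integral quadratic lattice of signature $(1,2)$, with
bilinear form $(x\cdot y)=Q(x+y)-Q(x)-Q(y)$. Its even Clifford algebra
$\Cl_0(N)$ is an order in an indefinite quaternion algebra, whose
conjugation is the reversal of products. The following lemma is part of
the classical correspondence between ternary forms and orders
\cite[Chapter 22]{Vo}. We need its explicit formulas.

\begin{lemma}\label{cliff}
Let $\cO=\Cl_0(N)$. There is an isometry
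$c_1:(N,Q)\ra(\cO_0^\sharp,D\nr)$ such that $xy=-Dc_1(x)c_1(y)$. If
$Q(\la)>0$ and $\mu=c_1(\la)$, the natural action on $\cO$ identifies
the group of isometries of $N$ fixing $\la$ with $\Aut(\cO,\mu)$, and
it identifies $\det$ with $\eps$.
\end{lemma}

{\em Proof: } Choose an orthogonal basis $f_1,f_2,f_3$ of $N\otimes\Q$
such that $f_1\wedge f_2\wedge f_3$ generates $\wedge^3N$. Since
$\cO/\Z\simeq\wedge^2N$, the elements $1,f_2f_3,f_1f_3,f_1f_2$ span a
lattice with the same covolume as $\cO$. Hence
$D=4Q(f_1)Q(f_2)Q(f_3)$, which is half the Gram determinant of $N$.

The element $z=2f_1f_2f_3$ is central in the full Clifford algebra and
$z^2=-D$. Put $c_1(x)=xz/D$. This is a pure quaternion of norm
$Q(x)/D$, and $xy=-Dc_1(x)c_1(y)$. Evaluating on the $f_k$, we find
$$
\tr(c_1(x)yy')=-\det(x,y,y'),
$$
the determinant being taken in the basis $f_k$. So
$c_1(x)\in\cO_0^\sharp$ if and only if $x\in N$.

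An isometry $g$ sends $z$ to $\det(g)z$, whence
$c_1(gx)=\det(g)\,g(c_1(x))$. If $g\la=\la$, it therefore induces an
element of $\Aut(\cO,\mu)$ of sign $\det(g)$. The inverse map is
$h\mapsto\eps(h)\,c_1^{-1}hc_1$, because an automorphism of $B$ has
determinant $1$ on the pure quaternions. $\Box$

\begin{theorem}\label{end}
Let $A$ be a complex abelian surface whose endomorphism ring is an
order $\cO$ in $B$. Let $N=\NS(A)$, with $Q(x)=(x\cdot x)/2$, and let
$\phi_x:A\ra A^\vee$ be the homomorphism attached to $x\in N$. There is
an isomorphism $\theta:\Cl_0(N)\ra\cO$ such that
$$
\theta(xy)=Q(x)\,\phi_x^{-1}\phi_y\qquad\text{whenever }Q(x)\neq0.
$$
If $A$ is defined over $K$, then $\theta$ commutes with $G_K$.
\end{theorem}

{\em Proof: } The elements of $B$ fixed by a Rosati involution form a
space of dimension $3$, so $N$ has signature $(1,2)$. Let
$\Lambda=H_1(A,\Z)$, let $\Lambda'$ be its dual, and regard
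$H=H^2(A,\Z)$ as the group of alternating maps $x:\Lambda\ra\Lambda'$.
The form $Q$ on $H$ is the Pfaffian, a sum of three hyperbolic planes.
The Pfaffian adjoint of $x$ is an alternating map
$x^\dagger:\Lambda'\ra\Lambda$. It is linear in $x$, and both
$x^\dagger x$ and $xx^\dagger$ are multiplication by $Q(x)$. Hence
$$
x\mapsto\begin{pmatrix}0&x^\dagger\\ x&0\end{pmatrix}
$$
extends to a homomorphism $\Cl(H)\ra\End(\Lambda\oplus\Lambda')$ between
rings of rank $64$. It is an isomorphism, since $\Cl(H)$ is simple
modulo every prime. On the even part we obtain
\begin{equation}\label{halves}
(\theta,\theta'):\Cl_0(H)\stackrel{\sim}{\ra}
\End(\Lambda)\times\End(\Lambda').
\end{equation}
Here $\theta'(b)$ is the transpose of $\theta(\bar b)$, as one sees on
the generators $b=xy$.

For $x,y\in N$ with $Q(x)\neq0$, the map $\theta(xy)=Q(x)x^{-1}y$ is
the one in the statement, so it lies in $B$. Thus $\theta$ maps the
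quaternion algebra $\Cl_0(N)\otimes\Q$ into $B$, and necessarily onto
$B$. Clearly $\theta(\Cl_0(N))\subseteq B\cap\End(\Lambda)=\cO$.

Conversely, let $b\in\Cl_0(N)\otimes\Q$ and suppose that
$\theta(b)\in\cO$. Every order is stable under conjugation, so
$\theta(\bar b)\in\cO$, and therefore $\theta'(b)$ is integral. By
\eqref{halves}, $b\in\Cl_0(H)$. Now $N$ is a direct summand of the group
$H$, so $\Cl_0(N)$ is a direct summand of the group $\Cl_0(H)$. It
follows that $b\in\Cl_0(N)$. The last assertion is clear from the
formula for $\theta$. $\Box$

\medskip
Let $\la$ be a polarization of $A$, let $E$ be its Riemann form and let
$\mu=c_1(\la)$. Conjugation by $\la$ and by $\mu$ agree on $B$, so
\begin{equation}\label{ros}
\la\circ\theta(b)=\theta'(\mu b\mu^{-1})\circ\la .
\end{equation}
Equivalently, $E(bx,y)=E(x,b^\circ y)$, where
$b^\circ=\mu^{-1}\bar b\mu$. On the left $B$-module $B$, the
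alternating form
$$
E_\mu(x,y)=\tr(\mu x\bar y)
$$
has this property, and {\em every alternating form with this property is
a multiple of $E_\mu$}. Indeed, such a form is determined by the linear
form $b\mapsto E(b,1)$, which vanishes on the three-dimensional space
where $b^\circ=b$. The same holds over $\Q_\ell$.

Every polarized order comes from a surface. For $J\in B\otimes\R$ with
$J^2=-1$, let $A_J$ be the torus $(B\otimes\R)/\cO$, with complex
structure given by right multiplication by $J$. The set of these $J$
consists of two half-planes. Since $\nr(\mu)>0$, the form $E_\mu$ is a
Riemann form exactly when $J$ lies in one of them, which we call $\cH$.
Its determinant on $\cO$ is $D^2\nr(\mu)^2$, so its degree is $\delta$.
If $J$ is not a real multiple of an element of $B$, its commutant in
$\End_\Q(B)=B\otimes B^{\rm op}$ is $B$, and then $\End(A_J)=\cO$.

Consequently, polarized orders $(\cO,\pm\mu)$ correspond bijectively to
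pairs $(N,\la)$ with $Q(\la)>0$, both taken up to isomorphism.

\section{The automorphisms of a polarized order}

{\em Proof of theorem \ref{list}, {\bfseries B}: } Let $(N,\la)$
correspond to $(\cO,\mu)$, with $\la$ primitive. On $P=N/\Z\la$ define
$$
\Delta(x)=(x\cdot\la)^2-4\delta Q(x),\qquad
\kappa(x)=(x\cdot\la)\bmod2\delta .
$$
The form $\Delta$ is Kani's refined Humbert invariant \cite{Kan}; see
also \cite{Ru}, \cite{LY}. It is $-4\delta Q$ evaluated on the
projection of $N$ to $\la^\perp\otimes\Q$, a lattice of Gram determinant
$D/\delta$. Hence $\Delta$ is positive definite of discriminant
$-16\delta D$. The map $x\mapsto((x\cdot\la),x)$ identifies $N$ with
$$
\{(t,v)\in\Z\times P:\ t\equiv\kappa(v)\bmod2\delta\},\qquad
Q(t,v)=\frac{t^2-\Delta(v)}{4\delta}.
$$
Conversely, a positive binary form $\Delta$ and a homomorphism
$\kappa:P\ra\Z/2\delta\Z$ define in this way an integral lattice, with
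$\la=(2\delta,0)$, if and only if
\begin{equation}\label{glue}
\kappa(v)^2\equiv\Delta(v)\pmod{4\delta}\qquad\text{for all }v\in P.
\end{equation}
By lemma \ref{cliff},
\begin{equation}\label{aut}
\Aut(\cO,\mu)=\{g\in\GL(P):\ \Delta\circ g=\Delta,\
\kappa\circ g=\kappa\}.
\end{equation}

If this finite subgroup of $\GL_2(\Z)$ has no element of order $3$ or
$4$, it is $1$, $C_2$ or $D_2$. Otherwise we may identify $P$ with
$R=\Z[\zeta]$, where $\zeta=\omega$ or $i$, so that the element is
multiplication by $\zeta$. Then $\Delta(v)=kv\bar v$ for some $k\geq1$,
and $\kappa$ factors through $R/(1-\zeta)R$, which has order $3$ or $2$.
There are three cases.

\begin{itemize}
\item $\kappa=0$. Condition \eqref{glue} says that $k=4\delta n$, and
the group is $D_6$ or $D_4$.

\item $\kappa\neq0$ and $\zeta=\omega$. Then $3\mid\delta$ and, after a
change of sign on $P$, $\kappa(1)=2\delta/3$. Condition \eqref{glue}
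says that $k=4\delta n/3$ with $n\equiv\delta/3\pmod3$. The stabilizer
of $\kappa$ in $D_6$ is $D_3$.

\item $\kappa\neq0$ and $\zeta=i$. Then $\kappa(v)=\delta v\bar v$.
Condition \eqref{glue} says that $k\equiv\delta^2$ and $2k\equiv0$
modulo $4\delta$. That is, $\delta$ is even and $k=2\delta n$ with
$n\equiv\delta/2\pmod2$. The group is $D_4$.
\end{itemize}

The value of $D$ follows from $16\delta D=3k^2$ or $4k^2$. If
$\la,v,v'$ is an orthogonal basis of $N\otimes\Q$, then $vv'$ and
$\la v$ anticommute, and their squares are $-\delta D$ and $\Delta(v)$
up to rational squares. So $B=(-\delta D,k)_\Q$. This is the algebra in
the table, because $3$ is a norm from $\Q(\omega)$ and $2$ is a norm
from $\Q(i)$. $\Box$

\medskip
{\em Proof of theorem \ref{list}, {\bfseries A}: } By theorem \ref{end}
and lemma \ref{cliff} we have $G\subseteq\Aut(\cO,\mu)$, where
$\mu=c_1(\la)$. The list of groups follows from \eqref{aut}. Part
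{\bfseries A} of theorem \ref{DR} follows from the table, since making
$\la$ primitive changes $\delta$ by a square.

Let $z$ be as in lemma \ref{cliff}. We claim that $yz\in\cO$ whenever
$y$ lies in the dual lattice of $N$ and $DQ(y)\in\Z$. Indeed,
$\tr(c_1(x)yz)=-(x\cdot y)$, so $yz$ lies in the dual of
$\cO_0^\sharp$ among the pure quaternions. Thus $yz=b-\tr(b)/2$ for some
$b\in\cO$. Its norm $DQ(y)=\nr(b)-\tr(b)^2/4$ is an integer, so $\tr(b)$
is even. This proves the claim. In particular $\alpha=\la z$ lies in
$\cO$, and $\alpha^2=-\delta D$.

An element $g\in G$ with $\eps(g)=-1$ acts on $N$ as the reflection in a
primitive vector $r\perp\la$. Hence $Q(r)$ divides $(r\cdot x)$ for all
$x\in N$. Expanding the Gram determinant $2D$ in a basis that begins
with $r$, we see that $Q(r)\mid D$. By the claim,
$\beta=rz/Q(r)\in\cO$. It anticommutes with $\alpha$, its square is
$D/|Q(r)|$, and $g$ is conjugation by $\beta$. So the fixed algebra of
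$g$ is $\Q[\beta]$.

The elements with $\eps=1$ are rotations of $\la^\perp$. They form a
cyclic group, and each non-trivial one has fixed algebra $\Q(\alpha)$.
A non-cyclic $G$ contains non-trivial elements of both signs. Parts
{\bfseries B} and {\bfseries C} of theorem \ref{DR} follow. $\Box$

\medskip
{\em Remark. } Let $d_R$ be the discriminant of $R$. The order
$\cO(R,n)$ has discriminant $|d_R|n^2$, and $\mu=1/(n\sqrt{d_R})$
polarizes it with degree $1$. Write $[\gamma]$ for the map
$x\mapsto\gamma x\gamma^{-1}$. Then $\Aut(\cO,\mu)$ contains $[j]$, of
sign $-1$, and the elements $[\gamma]$ of sign $1$ with
\begin{equation}\label{gam}
\gamma\in\{1,\ i,\ 1\pm i\}\qquad\text{or}\qquad
\gamma\in\{1,\ \omega,\ \bar\omega,\ \sqrt{-3},\ 1-\omega,\
1-\bar\omega\}.
\end{equation}
By uniqueness, these are the polarized orders of the table with
$\delta=1$. Families in which the rotation comes from an automorphism of
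the surface were constructed by Bonfanti and van Geemen \cite{BvG}.

\section{The action of $G_K$ on the Tate modules}

The Tate module $T=T_\ell(A)$ need not be free over $\cO_\ell$. The next
lemma is a substitute for freeness; compare Kaplansky's study of
lattices in quaternion algebras \cite{Kap}. Let
$T^\vee\subset T\otimes\Q_\ell$ be the dual lattice of $T$ for the
Riemann form of $\la$.

\begin{lemma}\label{free}
Either $T$ is free over $\cO_\ell$, or $T^\vee$ is free over
$\mu^{-1}\cO_\ell\mu$. If $\delta=1$, then $T$ is free over $\cO_\ell$.
\end{lemma}

{\em Proof: } Choose $J$ with $\End(A_J)=\cO$, and let $N_J\subset H_J$
be the lattices attached to $A_J$. The maps $c_1$ of the two surfaces
give an isometry $N\ra N_J$. It induces the identity of $\cO$, because
$xy=-Dc_1(x)c_1(y)$. By Witt's extension theorem, which holds for
non-degenerate quadratic spaces in every characteristic, its reduction
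extends to an isometry $H/\ell H\ra H_J/\ell H_J$.

We obtain an isomorphism between the even Clifford algebras of these two
spaces which is the identity on $\cO/\ell\cO$. By \eqref{halves}, each
algebra has exactly two simple modules. One of the two modules for $A_J$
is $\cO/\ell\cO$. So $\Lambda/\ell\Lambda$ or $\Lambda'/\ell\Lambda'$ is
free over $\cO/\ell\cO$. Nakayama's lemma and \eqref{ros} give the first
assertion. If $\delta=1$, then $T^\vee=T$, and the second assertion
follows because the left order of $T$ is $\cO_\ell$. $\Box$

\medskip
{\em Proof of theorem \ref{main}, {\bfseries A}: } Only \eqref{law}
remains to be proved. Use a generator of the free lattice of lemma
\ref{free} to identify $T\otimes\Q_\ell$ with $B\otimes\Q_\ell$. That
lattice is stable under $G_K$, so $\sigma\in G_K$ acts by
\begin{equation}\label{act}
x\mapsto g(x)u_\ell,\qquad g=\rho(\sigma),
\end{equation}
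where $u_\ell$ is a unit of $\cO_\ell$ or of $\mu^{-1}\cO_\ell\mu$. The
Riemann form is a multiple of $E_\mu$, and
$$
E_\mu(g(x)u_\ell,g(y)u_\ell)=\eps(g)\nr(u_\ell)E_\mu(x,y).
$$
By the equivariance of the Weil pairing,
$\nr(u_\ell)=\eps(g)\chi_\ell(\sigma)$. The units of conjugate orders
have the same norms, so \eqref{law} holds. $\Box$

\medskip
The converse rests on the fact that \eqref{law} is what makes a
component of a twisted Shimura curve rational. This is a form of
Shimura's reciprocity law for connected components \cite{Sh}.

\medskip
{\em Proof of theorem \ref{main}, {\bfseries B}: } Consider quadruples
$(A,\la,\iota,e)$ over $\Q$-schemes. Here $(A,\la)$ is a polarized
abelian surface of degree $\delta$, the map $\iota:\cO\ra\End(A)$ is a
ring homomorphism for which the Rosati involution induces
$b\mapsto b^\circ$, and $e$ is a basis of $\Lie(A)$. These objects have
no non-trivial automorphisms, and they have a quasi-projective fine
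moduli scheme $S/\Q$. To obtain it, take the usual moduli scheme with a
basis of $A[3]$, form the frame bundle of $\Lie(A)$, and divide by the
free action of $\GL_4(\F_3)$.

The group $\Aut(\cO,\mu)$ acts on $S$ and on the universal surface by
$\iota\mapsto\iota\circ g^{-1}$. Twisting by $\rho_0$ gives a
$K_0$-scheme $S'$ which carries a polarized abelian scheme. A point of
$S'(K)$ gives a polarized surface over $K$ with
${}^\sigma\iota=\iota\circ\rho_0(\sigma)$ for $\sigma\in G_K$.

Let $Z_0\subset S'(\C)$ be the set of points $(A_J,E_\mu,\iota,e)$ with
$J\in\cH$ and $e$ arbitrary. We claim that $Z_0$ is stable under
$\Aut(\C/K_0)$. Let $\sigma$ be in this group and let
$g=\rho_0(\sigma)$. The transform of a point of $Z_0$ is ${}^\sigma A_J$
with the action ${}^\sigma\iota\circ g^{-1}$. The map
$x\mapsto\sigma(g^{-1}x)$ is an $\cO$-linear isomorphism from $\hat\cO$
to its adelic Tate module, and it pulls the Riemann form back to
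$\eps(g)\chi(\sigma)E_\mu$. By \eqref{law}, we may compose it with right
multiplication by a unit so that the form becomes $E_\mu$.

The rational homology of the transform is isomorphic to $B$, with a
rational multiple of $E_\mu$ as its form. Since $\nr(B^*)=\Q^*$, we may
assume that the form is $E_\mu$. The integral homology is then
$B\cap\hat\cO b$ for a finite idele $b$ of norm $1$. By Eichler's strong
approximation theorem, $\hat\cO b=\hat\cO b_0$ for some $b_0\in B$ of
norm $1$. So the homology, with its form, is isomorphic to
$(\cO,E_\mu)$. The complex structure commutes with $B$ and makes $E_\mu$
positive, so it is given by an element of $\cH$. This proves the claim.

The set $Z_0$ is a holomorphic image of a connected complex manifold.
Its Zariski closure is therefore a geometrically irreducible subvariety
$Z$ of $S'$, defined over $K_0$. The endomorphism ring of the geometric
generic fibre contains $\cO$ and embeds in every $\End(A_J)$, so it
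equals $\cO$. Replace $Z$ by its smooth locus and $F$ by its Galois
closure. Fix a prime $\ell$, and let $\Pi$ be the image of $\pi_1(Z)$ in
$\GL_4(\Z_\ell)\times\Gal(F/K_0)$.

By Serre's version of Hilbert's irreducibility theorem for $\ell$-adic
Lie groups (\cite[\S10.6]{Se}, \cite[\S1]{No}), there is a closed point
$s\in Z$, with residue field $K$, such that $G_K$ maps onto $\Pi$. As
$Z$ is geometrically irreducible, $\Pi$ maps onto $\Gal(F/K_0)$. So $K$
and $F$ are linearly disjoint. By Tate's conjecture over finitely
generated fields \cite{FW}, the geometric endomorphism rings at $s$ and
at the generic point have the same rank. The cokernel of specialization
is torsion-free in characteristic zero, so they are equal. Thus $A_s$ is
the required surface. Its Rosati involution and its degree show also
that $c_1(\la)=\pm\mu$. $\Box$

\medskip
{\em Proof of theorem \ref{main}, {\bfseries C}: } Let
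$G\subseteq\Aut(\cO,\mu)$. Choose $m$ such that $\nr(\hat\cO^*)$
contains all units congruent to $1$ modulo $m$. Choose a number field
$L_1$, linearly disjoint from $\Q(\zeta_m)$, on which $G$ acts
faithfully; a suitable extension of $\Q$ with symmetric Galois group
will do. Extend the action to $F=L_1(\zeta_m)$ by
$g(\zeta_m)=\zeta_m^{\eps(g)}$, and let $K_0=F^G$. The resulting map
$G_{K_0}\ra G$ satisfies \eqref{law}, and part {\bfseries B} applies.
$\Box$

\medskip
{\em Proof of theorem \ref{list}, {\bfseries C}: } We may take $\la$
primitive. Let $K_\eps/K$ be the extension cut out by $\eps\circ\rho$.
If $p$ is odd and $\nr(\cO_p^*)$ consists of squares, then \eqref{law}
gives
\begin{equation}\label{quad}
\sqrt p\in K\ \text{ if }p\equiv1\bmod4,\qquad
K_\eps=K(\sqrt{-p})\ \text{ if }p\equiv3\bmod4.
\end{equation}
Suppose that $p\mid D$ and $p\nmid6\delta$. Then $p$ divides the integer
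$n$ of the table. So $N\otimes\Z_p$ has an orthogonal basis $\la,v,v'$
with $p\mid Q(v)$ and $p\mid Q(v')$. In the orthogonal basis
$1,\la v,\la v',vv'$ of $\cO_p$, the last three elements have norm
divisible by $p$. Hence \eqref{quad} applies. If also
$p\nmid\disc(K)$, we get $K_\eps=K(\sqrt{-p})\neq K$. Two such primes
$p,p'$ would give $\sqrt{pp'}\in K$, which is impossible. If $G$ is
cyclic of order greater than $2$, then $K_\eps=K$ and there is no such
prime. $\Box$

\medskip
{\em Proof of theorem \ref{jac}, {\bfseries I}: } Combine theorems
\ref{main} and \ref{list} with the remark of section 3. It remains to
see that the surfaces obtained for $\cO(R,n)$ are Jacobians. In a
product of elliptic curves with the product polarization, the class of a
factor has $\Delta=1$. In our case $\Delta$ is divisible by $4$. So
$(A,\la)$ is geometrically indecomposable, and it is the Jacobian of a
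curve over $K$ by the theorems of Weil and Torelli. $\Box$

\section{Simple Jacobians over $\Q$}

In this section $A/\Q$ is a Jacobian as in theorem \ref{jac},
{\bfseries II}, and $G\neq C_2,D_2$. A geometrically simple abelian
surface over $\R$ has endomorphism ring $\Z$ or a real quadratic order
\cite[Proposition 3.1.2]{LSSV}. By theorem \ref{list}, this excludes
$G=1,C_3,C_4,C_6$. Hence $\cO=\cO(R,n)$, with $G=D_4$ if $R=\Z[i]$, and
with $G=D_3$ or $D_6$ if $R=\Z[\omega]$.

If an odd prime $p$ divides $n$, the norms of $\cO_p^*$ are squares. By
\eqref{quad}, $p\equiv3\pmod4$ and $K_\eps=\Q(\sqrt{-p})$. So there is
at most one such prime. Assume from now on that $\disc(B)\neq6$. Since
$B=(d_R,n)_\Q$, such a prime $p>3$ exists and ramifies in $B$. We are in
one of the following cases:

\begin{itemize}
\item[(a)] $R=\Z[i]$ and $\disc(B)=2p$;
\item[(b)] $R=\Z[\omega]$, $p\equiv11\pmod{12}$, $n$ is even and
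$\disc(B)=2p$;
\item[(c)] $R=\Z[\omega]$, $p\equiv11\pmod{12}$, $n/p$ is a square and
$\disc(B)=3p$.
\end{itemize}

In case (c) we must have $G=D_6$. Indeed, $L$ splits $B$, because $B$
acts on the plane $\Lie(A_L)$. If $G=D_3$, then $[L:K_\eps]=3$, so
$K_\eps$ also splits $B$. This is impossible, as $3$ splits in
$\Q(\sqrt{-p})$.

It remains to show that $p=11$ in case (a) and that case (b) does not
occur.

\subsection{Traces of Frobenius}

We compare the Weil bounds with congruences modulo $p$, following the
method of Mazur \cite{Ma} and Jordan \cite{Jo}. We remain in case (a)
or (b).

\begin{lemma}\label{frob}
Let $q$ be a prime which splits in $\Q(\sqrt{-p})$, and let $\sigma$ be
any Frobenius element at $q$. Write $\rho(\sigma)=[\gamma]$ with
$\gamma$ as in \eqref{gam}. There is an integer $t$ such that:
\begin{enumerate}
\item $t^2\leq4\nr(\gamma)q$ and $t^2\equiv\tr(\gamma)^2q\pmod p$;
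\item if $q=2$, then $t$ is even;
\item if $q>3$, then $t\equiv\tr(\gamma)\pmod2$, and $3\mid t$ when
$\nr(\gamma)=3$;
\item if $-\nr(\gamma)q\equiv1\pmod8$, then $t\neq0$.
\end{enumerate}
\end{lemma}

{\em Proof: } Let $\ell\neq q$. By lemma \ref{free} and \eqref{act}, the
operator $\bar\gamma\sigma$ acts on $T_\ell(A)=\cO_\ell$ as right
multiplication by $w_\ell=\bar\gamma u_\ell$, where
$u_\ell\in\cO_\ell^*$ has norm $q$.

Since $B$ is a division algebra, $A$ has potential good reduction. As in
\cite[\S2]{ST}, it has good reduction over a totally ramified extension
of $\Q_q$ which is fixed by $\sigma$. The endomorphism $\gamma$ is
defined over $K_\eps\subset\Q_q$. So $\bar\gamma\sigma$ is induced by
the endomorphism $\bar\gamma\pi$ of the reduction, where $\pi$ is the
Frobenius, and $\pi$ commutes with $\gamma$. Its characteristic
polynomial is $(X^2-\tr(w_\ell)X+\nr(\gamma)q)^2$. Hence
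$t=\tr(w_\ell)$ is an integer independent of $\ell$, and the Weil bounds
give the inequality in (1).

Write $u_\ell=a+bj$ with $a\in\Z_\ell+nR_\ell$ and $b\in R_\ell$. Then
$t=\tr(\bar\gamma a)$ and $q=a\bar a-nb\bar b$. For $\ell=p$, the
element $a$ is congruent modulo $p$ to an integer whose square is
congruent to $q$. This gives the congruence in (1). For $\ell=2$, all
traces are even in case (a), while $a\equiv1\pmod2$ in case (b). For
$\ell=3$ and $\nr(\gamma)=3$, the element $\bar\gamma a$ is divisible by
$\sqrt{-3}$. This proves (3).

The algebra $B\otimes\Q_2$ is a division algebra. If $q$ is odd and
$t=0$, then $-\nr(\gamma)q$ is the square of the pure quaternion $w_2$,
so it is not a square in $\Q_2$. This proves (4). Finally,
$B\otimes\Q_2$ cannot act on a space of dimension $1$ or $2$, so for
$q=2$ the reduction has $2$-rank zero. Then every eigenvalue of $\pi$
has positive valuation, which gives (2). $\Box$

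\begin{lemma}\label{two}
We have $p\equiv3\pmod8$.
\end{lemma}

{\em Proof: } Otherwise $2$ splits in $\Q(\sqrt{-p})$, and we apply
lemma \ref{frob} with $q=2$. If $\tr(\gamma)\neq0$, then
$|t^2-2\tr(\gamma)^2|$ is $4$ or $8$ in case (a), and it is one of
$2,4,8,14,18$ in case (b). It is not divisible by $p$ in either case.
So $\gamma=i$ or $\sqrt{-3}$, for every choice of Frobenius element.

It follows that $\rho$ is unramified at $2$ and that its restriction to
the decomposition group factors through $\Gal(\Q_2(\sqrt5)/\Q_2)$. The
generator fixes $\gamma$ and sends $j$ to $-j$. Thus $\gamma$ and
$\sqrt5\,j$ act on the $\Q_2$-plane $\Lie(A_{\Q_2})$. They generate the
algebra $(\gamma^2,5n)_{\Q_2}$. As $\gamma^2$ is a unit, this is the
division algebra $B\otimes\Q_2$, a contradiction. $\Box$

\subsection{Small split primes}

We now need small split primes in given classes modulo $8$. The use of
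sums of three squares for such a purpose goes back to Gica \cite{Gi}.

\begin{lemma}\label{five}
Let $p\equiv11\pmod{24}$ be prime. Then some prime $q\equiv5\pmod8$ with
$q<p/2$ splits in $\Q(\sqrt{-p})$.
\end{lemma}

{\em Proof: } Write $p=x^2+y^2+z^2$; the three integers are odd. We may
assume that their squares are not all congruent modulo $16$. Indeed,
suppose that they are, so that $x\equiv\pm y\equiv\pm z\pmod8$. Exactly
one of the three integers, say $x$, is divisible by $3$. Choose the sign
of $z$ so that $3\mid y+z$, and the sign of $x$ so that
$x\equiv-y\pmod8$. Let $s=2(x+y+z)/3$, which is $2$ modulo $4$. Then
$p=(x-s)^2+(y-s)^2+(z-s)^2$, and
$(x-s)^2-(y-s)^2\equiv-4xs\equiv8\pmod{16}$.

Reorder so that $y^2\not\equiv z^2\pmod{16}$. Then
$(p-x^2)/2=(y^2+z^2)/2$ is a sum of two squares congruent to $5$ modulo
$8$, so it has a prime factor $q\equiv5\pmod8$. Both $p$ and $-1$ are
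non-zero squares modulo $q$. $\Box$

\begin{lemma}\label{seven}
Let $p\equiv3\pmod8$ be a prime greater than $11$. Then there is a prime
$q\equiv7\pmod8$ with $q<3p$ which splits in $\Q(\sqrt{-p})$ and is
neither of the form $s^2+p$ nor of the form $s^2+2p$.
\end{lemma}

{\em Proof: } For $p=19$ take $q=7$. Let $p\geq43$ and suppose that no
such $q$ exists. Put $k_1=\Q(\sqrt{-p})$ and $k_2=\Q(\sqrt{-2p})$.

{\em Step 1: no odd prime $\ell\leq\sqrt{p/3}$ splits in $k_2$.}
Suppose that $\ell$ does. Choose $r\geq0$ so that $a=3^r\ell$ lies
between $\sqrt{p/27}$ and $\sqrt{p/3}$. The prime $3$ splits in exactly
one of $k_1$ and $k_2$. Put $(a_1,a_2)=(3^r,\ell)$ in the first case and
$(a_1,a_2)=(1,a)$ in the second. By the Chinese remainder theorem there
are odd integers $x,y$ with $|x|,|y|\leq a$ and
$$
a_1\mid y,\qquad a_1\mid x^2+p,\qquad a_2\mid x,\qquad a_2\mid8y^2+p.
$$
Then $U=(x^2+8y^2+p)/4a$ and $V=xy/a$ are odd integers, so
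$M=U^2-2V^2\equiv7\pmod8$. We have $M>0$, because
$4a(U\pm V\sqrt2)=(x\pm2y\sqrt2)^2+p$. We have $M<3p$, because
$U\leq(9a^2+p)/4a\leq\sqrt{3p}$ for $a$ in the given range. Expanding,
we find
$$
4a_1^2M=X_1^2+p\,(x/a_2)^2,\qquad a_2^2M=X_2^2+2p\,(y/a_1)^2,
$$
where $X_1=(x^2-8y^2-p)/2a_2$ and $X_2=(x^2-8y^2+p)/4a_1$ are integers.

Primes congruent to $\pm3$ modulo $8$ divide $U^2-2V^2$ to an even
power. So some prime $q\equiv7\pmod8$ divides $M$ to an odd power. By
the first identity, $q$ splits in $k_1$. By our assumption $q=s^2+p$ or
$q=s^2+2p$. In particular $q>p$, and so $M=q$.

Suppose that $q=s^2+p$. The algebraic integer
$(X_1+(x/a_2)\sqrt{-p})/2$ has norm $a_1^2q$, so it is divisible by one
of $s\pm\sqrt{-p}$. The quotient has norm $a_1^2\leq p/27$, and hence it
lies in $\Z$. This is impossible, since $x$ is odd.

Suppose that $q=s^2+2p$. In the same way $X_2+(y/a_1)\sqrt{-2p}$ is
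divisible by one of $s\pm\sqrt{-2p}$. The quotient has norm $a_2^2<2p$,
so it is $\pm a_2$. Then $a_2\mid y$, and hence $a_2\mid p$, which is
absurd.

{\em Step 2.} By the determination of the imaginary quadratic fields of
class number two \cite{St}, the only primes $p\equiv3\pmod8$ with
$h(-8p)=2$ are $3$ and $11$. There are two genera of discriminant $-8p$.
Hence the principal genus, whose odd values are $\pm1$ modulo $8$,
contains a non-principal reduced form $aX^2+2bXY+cY^2$. We may assume
that
$$
ac-b^2=2p,\qquad0\leq2b\leq a\leq c,\qquad1<a\leq\sqrt{8p/3}.
$$
The form $2X^2+pY^2$ lies in the other genus, so $a\neq2$. Also
$4\nmid a$. Thus $a$ has an odd prime factor, which splits in $k_2$, and
step 1 gives $a>\sqrt{p/3}$. Therefore
$$
a\leq c\leq a-2b+c=\frac{2p+(a-b)^2}{a}\leq a+\frac{2p}a<7\sqrt{p/3}<p.
$$
Exactly two of the values $a$, $c$, $a-2b+c$ are odd. Their product is
$2p$ plus an odd square, which is $7$ modulo $8$. So one of them, say
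$M$, is $7$ modulo $8$.

The prime factors of $M$ split in $k_2$, so they exceed $\sqrt{p/3}>3$.
If $M$ were composite, they would all be less than $7$, and $M$ would be
a power of $5$. Hence $M$ is prime. It splits in $k_2$ and in
$\Q(\sqrt2)$, and so it splits in $k_1$. Since $M<p$, this contradicts
our assumption. $\Box$

\medskip
We can now conclude. In case (b), lemma \ref{two} gives
$p\equiv11\pmod{24}$, and we apply lemma \ref{frob} to the prime $q<p/2$
of lemma \ref{five}.
\begin{itemize}
\item If $\gamma=\sqrt{-3}$, then $p\mid t$ and $t^2<6p$. So $t=0$,
contrary to (4).
\item If $\gamma=1$, then $t=2s$, and $q-s^2$ is a multiple of $p$
strictly between $0$ and $p$.
\item In the other cases $t=\tr(\gamma)s$ with $s$ odd and $s^2\leq4q$.
Then $s^2-q$ is a non-zero multiple of $4p$ of absolute value at most
$3q$.
\end{itemize}
All three are impossible, so case (b) does not occur.

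In case (a), suppose that $p>11$ and take $q$ from lemma \ref{seven}. If
$\gamma=i$, then $p\mid t$ and $t^2<12p$. So $t=0$, contrary to (4).
Otherwise $t=2s$ with $s^2\leq2q$ and $q=s^2+kp$. Then $|k|\leq2$, and
reduction modulo $8$ leaves only $k=1$ and $k=2$. Both are excluded by
the choice of $q$. Hence $p=11$, by lemma \ref{two}. This proves the
first assertion of theorem \ref{jac}, {\bfseries II}.

\section{Examples over $\Q$}

\subsection{Moduli curves and descent}

Let $\cO=\cO(R,n)$, where $(R,n)$ is $(\Z[\omega],2)$, $(\Z[i],3)$,
$(\Z[i],11)$, or $(\Z[\omega],p)$ with $p\equiv11\pmod{12}$ prime. Let
$G=\Aut(\cO,\mu)$. In the first case we also allow the subgroup
$G=\langle[\omega],[\sqrt{-3}\,j]\rangle\simeq D_3$.

The primes $\ell\mid D$ are those which ramify in $B$. If
$\ell^2\nmid D$, then $\cO_\ell$ is maximal. If $\ell^2\mid D$, it has
index $\ell$ in the maximal order, so it is the sum of $\Z_\ell$ and the
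maximal ideal. Accordingly, the factor at $\ell$ of
$$
\Gamma=\prod_{\ell\mid D}(B\otimes\Q_\ell)^*/\Q_\ell^*\cO_\ell^*
$$
is $C_2$ or $D_{\ell+1}$. The group $G$ embeds diagonally in $\Gamma$.

Let $X/\Q$ be the Shimura curve of level $\hat\cO^*$ \cite{Sh}. It is
the coarse moduli space of pairs $(A,\iota:\cO\ra\End(A))$ whose Tate
modules are free over $\cO$. Each pair has a unique principal
polarization inducing $b\mapsto b^\circ$, given by a multiple of
$E_\mu$. The geometric components of $X$ are indexed by
$\hat\Z^*/\nr(\hat\cO^*)$, and $G_\Q$ permutes them transitively. There
is one if $n=2$. Otherwise there are two, and $[j]$ interchanges them.

The group $\Gamma$ acts on $X$ over $\Q$, and $G$ acts by
$\iota\mapsto\iota\circ g^{-1}$. The quotient $X^*=X/\Gamma$ is the full
Atkin-Lehner quotient of the Shimura curve of a maximal order. The curve
$$
Y=X/G
$$
is geometrically connected. Call $y\in Y(\Q)$ {\em general} if it is not
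a CM point and $G_\Q$ is transitive on its fibre in $X$. Recall that
$Y(\Q)$ contains only finitely many CM points.

Let $(A,\iota)$ lie above a general point. There are a surjection
$\rho:G_\Q\ra G$ and isomorphisms $f_\sigma:{}^\sigma A\ra A$, unique up
to sign, which carry ${}^\sigma\iota$ to $\iota\circ\rho(\sigma)$. Let
$B_\rho$ be the algebra of invariants of $B\otimes\qbar$ under the maps
$\rho(\sigma)\otimes\sigma$. The second criterion below is the descent
argument of \cite{Jo} and \cite[\S4]{BFGR}.

\begin{lemma}\label{desc}
If $n$ is odd, or if $B_\rho$ is split, then $A$ has a model over $\Q$
which is the Jacobian of a curve, with QM by $\cO$ and with group $G$.
\end{lemma}

{\em Proof: } The $f_\sigma$ respect the polarizations. By Weil descent
it is enough to choose their signs so that
$f_{\sigma\tau}=f_\sigma\circ{}^\sigma f_\tau$.

Let $n=p$ be odd. The quotient of $A[p]$ by the radical of $\cO_p$ is a
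line over $\F_p$. Its non-zero elements form two orbits under the
squares of $\F_p^*$, and $-1$ interchanges them. Fix one orbit, and
choose $f_\sigma$ so that it carries the conjugate orbit to the fixed
one. The cocycle condition then holds by uniqueness.

In general, the $f_\sigma$ give a semilinear action of $G_\Q$ on
$\Lie(A)$ up to sign. It induces the action $\rho(\sigma)\otimes\sigma$
on $\End(\Lie A)=B\otimes\qbar$. So the obstruction in
$H^2(G_\Q,\pm1)=\mathrm{Br}(\Q)[2]$ is the class of $B_\rho$. $\Box$

\medskip
The map from $X$ to the moduli space of principally polarized surfaces
has finite fibres. To obtain infinitely many curves it is thus enough to
find infinitely many general points to which the lemma applies.

\subsection{The pairs $(D_3,6)$ and $(D_6,6)$}

Let $(R,n)=(\Z[\omega],2)$. Then $X/\langle[\omega]\rangle$ is the
Shimura curve of discriminant $6$. It has the model $x^2+y^2+3=0$, with
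$w_3(x,y)=(-x,y)$ and $w_6(x,y)=(x,-y)$; see \cite{BFGR}. These
involutions are induced by $[\sqrt{-3}]$ and $[\sqrt{-3}\,j]$. A
coordinate on $Y$ is $t=x^2$ if $G=D_6$, and $x$ if $G=D_3$.

Over a cubic field, $\rho$ takes values in
$\langle[\sqrt{-3}],[j]\rangle$. Over that field the elements
$\sqrt{-3}\otimes y$ and $\sqrt{-3}\,j\otimes x$ are invariant. An
extension of odd degree is injective on the $2$-torsion of the Brauer
group, so
$$
B_\rho=(3(t+3),6t)_\Q .
$$
This algebra splits at the rational points of the surfaces
$$
3(t+3)u^2+6tv^2=1\quad(G=D_6),\qquad
3(x^2+3)=u^2-6v^2\quad(G=D_3).
$$
Both surfaces are rational over $\Q$. The first equation is linear in
$t$, and the second defines a smooth quadric containing
$(x,u,v)=(0,3,0)$. Both map to $Y$ with geometrically irreducible
generic fibre, so the pull-back of $X\ra Y$ is irreducible. Hilbert's
theorem gives infinitely many general points with $B_\rho$ split.

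\subsection{The pairs $(D_4,6)$ and $(D_4,22)$}

Let $(R,n)=(\Z[i],p)$ with $p=3$ or $11$. Then
$\Gamma=D_3\times D_{p+1}$, and $Y\ra X^*$ has degree $3(p+1)/2$. The
curve $X^*$ has genus $0$. By Eichler's embedding formula (see
\cite{Og}), it has three elliptic points if $p=3$ and four if $p=11$.
Generators of their stabilizers are shown in the table below. The
ramification of $Y\ra X^*$ is given by their cycle types on $\Gamma/G$,
which we now compute.

The element $[i]\in G$ is central in $\Gamma$, so it acts trivially. The
element $[1+i]$ has a centralizer of order $2(p+1)$ and two conjugates
in $G$, so it has $(p+1)/2$ fixed points. Elements of order $3$ have
none. Conjugation in $\Gamma$ preserves the class of the norm in
$\Q_p^*/\Q_p^{*2}$ and the parity of its valuation at $2$. The elements
of $G$ with $\eps=-1$ have norms $-p$ and $-2p$, and $-1$ is not a
square modulo $p$. Hence $[\sqrt{-p}]$ and $[\sqrt{-2p}]$ have no fixed
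points. We obtain:
$$
\begin{array}{c|ccc}
p=3&1+i&1-\omega&\sqrt{-6}\\ \hline
&1^22^2&6&2^3
\end{array}
\qquad
\begin{array}{c|cccc}
p=11&1+i&\omega&\sqrt{-11}&\sqrt{-22}\\ \hline
&1^62^6&3^6&2^9&2^9
\end{array}
$$
Each elliptic point is rational, being the only one with its CM field.

For $p=3$ the curve $Y$ has genus $0$, and the last fibre gives a
rational divisor of degree $3$. So $Y\simeq\PP^1$, and Hilbert's theorem
applies.

For $p=11$ the curve $Y$ has genus $1$. The group $G_\Q$ acts on the
nine points of the last fibre through a quotient of the centralizer of
$[\sqrt{-22}]$ in $\Gamma$, which has order $8$. So one of these points
is rational, and $Y$ is an elliptic curve.

To identify it, let $C_6\subset C_{12}$ be the groups of rotations of
these orders in the factor $D_{12}$. The cycle types on $\Gamma/GC_6$
are $1^22^2$, $3^2$, $2^3$, $2^3$. On $\Gamma/GC_{12}$ they are
$1\cdot2$, $3$, $1^3$, $1\cdot2$. So $X/GC_6$ has genus $1$ and
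$X/GC_{12}$ has genus $0$. Consider the automorphic representation of
$B$ generated by the regular differential of $Y$. Its component at $11$
is a character of $D_{12}/C_6$ which is non-trivial on $C_{12}$, that
is, a ramified quadratic character of the norm. Its component at $2$
factors through $D_3$.

By the Jacquet-Langlands correspondence, its twist by the character of
$\Q(\sqrt{-11})$ corresponds to a newform of weight $2$, trivial
character and level $22$ or $44$. There is exactly one such form, that
of the curve $y^2=x^3+x^2+3x-1$ \cite{Cr}. Hence $Y$ is isogenous over
$\Q$ to
$$
-11y^2=x^3+x^2+3x-1 .
$$
This curve has $3$ points over $\F_3$ and $10$ over $\F_7$, so it has no
rational torsion. It contains the point $(-2,1)$. Therefore $Y(\Q)$ is
infinite.

A non-CM rational point which is not general lifts to a rational point
of $X/G'$ for some subgroup $G'$ of index $2$ in $D_4$. For $G'=C_4$
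there is no such point, as the two components are conjugate. The other
two subgroups do not contain $[1+i]$. For them $X/G'\ra Y$ is ramified,
so $X/G'$ has genus at least $2$. By Faltings' theorem, all but finitely
many points of $Y(\Q)$ are general.

\subsection{The pairs $(D_6,3p)$}

Let $(R,n)=(\Z[\omega],p)$. Then $\Gamma=C_2\times D_{p+1}$, and
$Y\ra X^*$ has degree $(p+1)/3$. The orbifold $X^*$ has Euler
characteristic $-(p-1)/12$. It has one elliptic point of order $6$, with
generator $[1-\omega]$, and one of order $2$ with generator
$[\sqrt{-3}]$. The others have order $2$, with generator $[\sqrt{-1}]$
or $[\sqrt{-3p}]$.

The first two generators lie in $\ker\eps\subset G$, which is normal in
$\Gamma$, so they act trivially on $\Gamma/G$. The element
$[\sqrt{-1}]$ is central and is not in $G$. The element $[\sqrt{-3p}]$
is not conjugate into $G$, by the same comparison of norms as above. So
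these two act without fixed points, and
$$
2g(Y)-2=\frac{p+1}3\Big(\frac{p-1}{12}-\frac56-\frac12\Big)
=\frac{(p+1)(p-17)}{36}.
$$

Let $p=11$, so that $Y$ has genus $0$. By Hilbert's theorem and lemma
\ref{desc}, it suffices to find one rational point. Write $[b,J]$ for
the point of $Y(\C)$ with lattice $B\cap\hat\cO b$ and complex structure
$J$. The element $\alpha=(11\sqrt{-3}+5j)/2$ has square $-22$, and it
lies in $\cO_\ell$ for odd $\ell$. Choose an idele $b$, trivial outside
$2$, with $b_2\alpha b_2^{-1}\in\cO_2$. Put $k=\Q(\alpha)$,
$J=\alpha/\sqrt{22}$ and $y=[b,J]$.

The finite ideles of $k$ act by right multiplication on $b$. The point
$y$ is fixed by $k^*$ and by $\hat\Z[\alpha]^*$. It is also fixed by the
idele equal to $\alpha$ at $11$ and to $1$ elsewhere, since this idele
lies in $j\hat\cO^*$. The prime above $11$ generates the class group of
$k$, which has order $2$. So all ideles fix $y$, and $y\in Y(k)$ by
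Shimura's reciprocity law.

The complex conjugate of $y$ is $[b,-J]$. The element
$\nu=\sqrt{-3}\,j$ anticommutes with $\alpha$, and $[\nu]\in G$. So the
conjugate equals $[b',J]$ with $b'=\nu^{-1}b\nu$. The idele $b'$ is
again trivial outside $2$, and it conjugates $\alpha$ into
$\cO_2\simeq\M_2(\Z_2)$. All embeddings of the maximal order
$\Z_2[\alpha]$ into $\cO_2$ are conjugate under $\cO_2^*$. Hence
$[b',J]$ lies in the orbit of $y$ under the ideles of $k$, which is
$\{y\}$. Thus $y\in Y(\Q)$.

Finally let $p\geq23$. Then $g(Y)\geq3$, and $Y(\Q)$ is finite. Let $A$
be a Jacobian over $\Q$ with $(G,\disc B)=(D_6,3p)$. By case (c) of
section 5, its endomorphism ring is $\cO(R,pm^2)$ for some $m$, and this
order embeds $G$-equivariantly in $\cO=\cO(R,p)$. The lattices
$\cO\cdot T_\ell(A)$ are free and Galois-stable. They define a surface
$A_1$, isogenous to $A$ over $\Q$, and a non-CM point of $Y(\Q)$.

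This point determines $A_1$ up to a quadratic twist, because the maps
$f_\sigma$ are unique up to sign. So, after twisting the curve by its
hyperelliptic involution, $A$ lies in one of finitely many isogeny
classes over $\Q$. Each class contains only finitely many principally
polarized surfaces \cite{FW}. This completes the proof of theorem
\ref{jac}.

\begin{thebibliography}{FKRS}

\bibitem[BvG]{BvG} M. A. Bonfanti, B. van Geemen, Abelian surfaces with
an automorphism and quaternionic multiplication, {\em Canad. J. Math.}
{\bf 68} (2016), 24--43.

\bibitem[BFGR]{BFGR} N. Bruin, E. V. Flynn, J. Gonz\'alez, V. Rotger, On
finiteness conjectures for endomorphism algebras of abelian surfaces,
{\em Math. Proc. Cambridge Philos. Soc.} {\bf 141} (2006).

\bibitem[Cr]{Cr} J. E. Cremona, {\em Algorithms for modular elliptic
curves}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem[DR1]{DR1} L. V. Dieulefait, V. Rotger, The arithmetic of
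QM-abelian surfaces through their Galois representations,
arXiv:math/0303162.

\bibitem[DR2]{DR2} L. V. Dieulefait, V. Rotger, On abelian surfaces with
potential quaternionic multiplication, arXiv:math/0409357.

\bibitem[FW]{FW} G. Faltings, G. W\"ustholz et al., {\em Rational
points}, Vieweg, 1984.

\bibitem[FKRS]{FKRS} F. Fit\'e, K. S. Kedlaya, V. Rotger, A. V.
Sutherland, Sato-Tate distributions and Galois endomorphism modules in
genus 2, {\em Compos. Math.} {\bf 148} (2012).

\bibitem[Gi]{Gi} A. Gica, Quadratic residues of certain types,
{\em Rocky Mountain J. Math.} {\bf 36} (2006).

\bibitem[Go]{Go} P. Goodman, Endomorphism algebras of abelian varieties
with large cyclic 2-torsion field over a given field, arXiv:2111.01565.

\bibitem[Jo]{Jo} B. W. Jordan, Points on Shimura curves rational over
number fields, {\em J. Reine Angew. Math.} {\bf 371} (1986).

\bibitem[Kan]{Kan} E. Kani, Elliptic curves on abelian surfaces,
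{\em Manuscripta Math.} {\bf 84} (1994).

\bibitem[Kap]{Kap} I. Kaplansky, Submodules of quaternion algebras,
{\em Proc. London Math. Soc.} {\bf 19} (1969).

\bibitem[LSSV]{LSSV} J. Laga, C. Schembri, A. Shnidman, J. Voight,
Rational torsion points on abelian surfaces with quaternionic
multiplication, arXiv:2308.15193.

\bibitem[LY]{LY} Y.-H. Lin, Y. Yang, Quaternionic loci in Siegel's
modular threefold, arXiv:1807.00466.

\bibitem[Ma]{Ma} B. Mazur, Rational isogenies of prime degree,
{\em Invent. Math.} {\bf 44} (1978).

\bibitem[No]{No} R. Noot, Abelian varieties -- Galois representation and
properties of ordinary reduction, {\em Compositio Math.} {\bf 97}
(1995).

\bibitem[Og]{Og} A. P. Ogg, Real points on Shimura curves, in
{\em Arithmetic and geometry I}, Progr. Math. {\bf 35}, Birkh\"auser,
1983.

\bibitem[Ro]{Ro} V. Rotger, Quaternions, polarizations and class
numbers, {\em J. Reine Angew. Math.} {\bf 561} (2003).

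\bibitem[Ru]{Ru} B. Runge, Endomorphism rings of abelian surfaces and
projective models of their moduli spaces, {\em Tohoku Math. J.}
{\bf 51} (1999).

\bibitem[Se]{Se} J.-P. Serre, {\em Lectures on the Mordell-Weil
theorem}, Vieweg, 1989.

\bibitem[ST]{ST} J.-P. Serre, J. Tate, Good reduction of abelian
varieties, {\em Ann. of Math.} {\bf 88} (1968).

\bibitem[Sh]{Sh} G. Shimura, On canonical models of arithmetic quotients
of bounded symmetric domains, {\em Ann. of Math.} {\bf 91} (1970).

\bibitem[St]{St} H. M. Stark, On complex quadratic fields with
class-number two, {\em Math. Comp.} {\bf 29} (1975).

\bibitem[Vo]{Vo} J. Voight, {\em Quaternion algebras}, Grad. Texts in
Math. {\bf 288}, Springer, 2021.

\end{thebibliography}

\end{document}
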